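\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathop{\rm Re}\nolimits}
\newcommand{\Imag}{\mathop{\rm Im}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\cof}{\mathop{\rm cof}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ba}{{\bf a}}\newcommand{\Bb}{{\bf b}}\newcommand{\Bg}{{\bf g}}
\newcommand{\BA}{{\bf A}}\newcommand{\BC}{{\bf C}}\newcommand{\BD}{{\bf D}}
\newcommand{\BE}{{\bf E}}\newcommand{\BG}{{\bf G}}\newcommand{\BI}{{\bf I}}
\newcommand{\BJ}{{\bf J}}\newcommand{\BK}{{\bf K}}\newcommand{\BP}{{\bf P}}
\newcommand{\BR}{{\bf R}}\newcommand{\BS}{{\bf S}}\newcommand{\BV}{{\bf V}}
\newcommand{\BL}{\boldsymbol\Lambda}\newcommand{\BGG}{\boldsymbol\Gamma}
\newcommand{\Bs}{\boldsymbol\sigma}\newcommand{\Beps}{\boldsymbol\varepsilon}
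\newcommand{\CH}{{\cal H}}\newcommand{\CE}{{\cal E}}\newcommand{\CJ}{{\cal J}}
\newcommand{\CU}{{\cal U}}\newcommand{\CP}{{\cal P}}\newcommand{\CM}{{\cal M}}
\newcommand{\CD}{{\cal D}}
\newenvironment{thm}[1]{\par\vskip3mm\noindent{\bf Theorem #1}\par\nobreak\vskip2mm\noindent\itshape}{\par\vskip3mm}

\title{The exact range of the bulk modulus of two-dimensional, two-phase composites having a given conductivity function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The effective conductivity $\sigma^*$ and effective bulk modulus $\kappa^*$ of an isotropic two-dimensional composite of two isotropic phases are studied together. By writing both problems in terms of the same projections, the two moduli are expressed through one function of four variables. Composites are then built, by lamination, for which this is any linear function with non-negative coefficients. From them we obtain the exact set of values that $\kappa^*$ can take when the entire function $\sigma^*(\sigma_1,\sigma_2)$ is prescribed. It is an explicit interval whose lower end is Silnutzer's three-point bound, so no electrical measurement can improve that bound. The same composites attain every point allowed by the two-dimensional Gibiansky--Torquato bounds on the pair $(\sigma^*,\kappa^*)$, and by the two-dimensional Gibiansky--Milton bounds on the complex bulk modulus. Both sets of bounds date from 1993, and only parts of their boundaries were known to be optimal.
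\end{abstract}

\section{Introduction}

Let the plane be filled periodically with two isotropic phases, and let $\chi$ be the indicator function of phase 1. The volume fractions are $f_1=\av{\chi}$ and $f_2=1-f_1$, where angular brackets denote the cell average. The one geometry poses a conduction problem,
\begin{equation}
{\bf j}=\sigma{\bf e},\qquad \nabla\cdot{\bf j}=0,\qquad \nabla\times{\bf e}=0,
\end{equation}
and an elasticity problem for the stress $\boldsymbol\tau$ and strain $\Beps$,
\begin{equation}
\boldsymbol\tau=\kappa(\Tr\Beps)\BI+\mu[2\Beps-(\Tr\Beps)\BI],\qquad
\nabla\cdot\boldsymbol\tau=0,\qquad \Beps=[\nabla{\bf u}+(\nabla{\bf u})^T]/2 .
\end{equation}
The moduli $\sigma,\kappa,\mu$ equal $\sigma_j,\kappa_j,\mu_j$ in phase $j$, and are positive unless we say otherwise. The effective tensors are defined by $\av{{\bf j}}=\Bs^*\av{{\bf e}}$ and $\av{\boldsymbol\tau}=\BC^*\av{\Beps}$.

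As is customary we admit limits of geometries. Thus a {\em composite} is a volume fraction $f_1$ together with functions $\Bs^*(\sigma_1,\sigma_2)$ and $\BC^*(\kappa_1,\kappa_2,\mu_1,\mu_2)$, all three being limits along one sequence of periodic geometries. It is {\em isotropic} if both tensors are isotropic for all values of the moduli. Then $\Bs^*=\sigma^*\BI$ and $\BC^*\BI=2\kappa^*\BI$. We always take $0<f_1<1$.

The question addressed here is: What does the conductivity of an isotropic composite reveal about its bulk modulus? The strongest known restrictions from a single measurement of $\sigma^*$ are those of Gibiansky and Torquato \cite{GT93,GT95}, and it has been open whether all the pairs $(\sigma^*,\kappa^*)$ they allow really occur. One can also measure $\sigma^*$ at many contrasts, or many frequencies, and in principle recover the whole function $\sigma^*(\sigma_1,\sigma_2)$ \cite{Cherkaev01}. We ask what remains undetermined about $\kappa^*$ even then.

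The answer is explicit. The conductivity functions correspond one-to-one with probability measures $\nu$ on $[0,1]$, through
\begin{equation}
\frac{2\sigma_2}{\sigma_1+\sigma_2}\,\frac{f_1(\sigma_1-\sigma^*)}{f_2(\sigma^*-\sigma_2)}
=M\!\left(\frac{4\sigma_1\sigma_2}{(\sigma_1+\sigma_2)^2}\right),\qquad
M(t)=\int_0^1\frac{t\,d\nu(q)}{q+(1-q)t}. \label{M}
\end{equation}
Let $\zeta=M'(1)$ be the mean of $\nu$. For $\kappa_1\ne\kappa_2$ define $\kappa^-$ and $\kappa^+$ by
\begin{align}
\frac{f_1(\kappa_1-\kappa^-)}{f_2(\kappa^--\kappa_2)}&=\frac{\kappa_1+y^-}{\kappa_2+y^-},
\qquad\text{where}\quad \frac1{y^-}=\frac{\zeta}{\mu_1}+\frac{1-\zeta}{\mu_2}, \label{km}\\
\frac{f_1(\kappa_1-\kappa^+)}{f_2(\kappa^+-\kappa_2)}&=\frac{\kappa_1+\mu_2}{\kappa_2+\mu_2}\,
M\!\left(\frac{(\kappa_1+\mu_1)(\kappa_2+\mu_2)}{(\kappa_1+\mu_2)(\kappa_2+\mu_1)}\right), \label{kp}
\end{align}
and for $\kappa_1=\kappa_2$ put $\kappa^\pm=\kappa_1$. We prove (Theorem 3) that the possible values of $\kappa^*$ are precisely those in $[\kappa^-,\kappa^+]$. No ordering of the phases is assumed. We also determine the exact set of pairs $(\sigma^*,\kappa^*)$ (Theorem 4), and the exact set of complex bulk moduli when the phases are viscoelastic (Theorem 5).

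Our starting point is Milton's treatment of two anisotropic conductors \cite{Milton18}. He splits the space of fields using four projections, one for each component of the field in each phase, and relates curl-free to divergence-free fields by a $90^\circ$ rotation. A reflection symmetry simplifies the algebra. He then represents these operators by finite matrices which, being independent of the moduli, serve for every physical problem posed in that geometry. We apply this idea to isotropic phases, with the four projections now acting on the dilatation and on the local rotation in each phase. The extreme behavior is found in a representation by $3\times3$ matrices, and the main work is to construct a geometry having that representation.

To simplify the operators we derive bounds for geometries with the full symmetry of a hexagonal tiling. The appendix shows that this loses no generality.

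\section{A review of some previous results}

Bounds on an effective modulus $k^*$ of phases with moduli $k_1$ and $k_2$ are simplest in terms of the parameter $y$ in
\begin{equation}
k^*=\frac{k_1k_2+y(f_1k_1+f_2k_2)}{y+f_2k_1+f_1k_2},\qquad\text{that is,}\qquad
\frac{f_1(k_1-k^*)}{f_2(k^*-k_2)}=\frac{k_1+y}{k_2+y} \label{Y}
\end{equation}
when $k_1\ne k_2$: see Chapter 19 of \cite{Milton02}. For positive moduli $k^*$ is a non-decreasing function of $y\ge0$. We write $y_\sigma$ and $y_\kappa$ for the parameters of $\sigma^*$ and $\kappa^*$. The bounds of Hashin, Shtrikman and Hill place $y_\sigma$ between $\sigma_1$ and $\sigma_2$, and $y_\kappa$ between $\mu_1$ and $\mu_2$.

At weak contrast $y_\sigma=\zeta\sigma_1+(1-\zeta)\sigma_2+O((\sigma_1-\sigma_2)^2)$, where $\zeta\in[0,1]$ is an integral of the three-point correlation function. Silnutzer \cite{Silnutzer} obtained three-point bounds on $\kappa^*$, and in the form given by Milton \cite{Milton82} the lower one is $y_\kappa\ge y^-$, with $y^-$ as in \eqref{km}. The upper one was improved in \cite{GT95b}. Early inequalities between conductivity and bulk modulus are due to Milton \cite{Milton84} and, by elimination of $\zeta$, to Berryman and Milton \cite{BM88}.

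Using the translation method, Gibiansky and Torquato \cite{GT93,GT95} confined $(y_\sigma,y_\kappa)$ to the lens bounded by the outermost of four segments of hyperbolas. The segments join $(\sigma_1,\mu_1)$ to $(\sigma_2,\mu_2)$, and when extended pass respectively through
\begin{equation}
(-\sigma_1,-\kappa_1),\qquad(-\sigma_2,-\kappa_2),\qquad(-\sigma_1,0),\qquad(-\sigma_2,0). \label{four}
\end{equation}
Assemblages of doubly coated disks attain the first two. To our knowledge the optimality of the other two has remained open: see also Chapter 23 of \cite{Torquato}. These two are the ones that bound $\kappa^*$ from below.

For complex moduli, Gibiansky and Milton \cite{GM93} confined $y_\kappa$ to the lens bounded by the outermost of three circular arcs. The arcs join $\mu_1$ to $\mu_2$, and when extended pass through $-\kappa_1$, $-\kappa_2$ and $0$ (see also \cite{GL97}). Doubly coated disks again attain the first two. On the third, which is Silnutzer's bound continued to complex moduli, we know only of particular points having been attained.

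For conduction alone the picture is complete. The analytic properties of $\sigma^*(\sigma_1,\sigma_2)$ were developed in \cite{Bergman,Milton81,GP}, and Milton \cite{Milton86} showed that in two dimensions laminates generate every admissible function. Optimal bounds linking several transport coefficients are given in \cite{CG92,CM95}. Such completeness cannot be taken for granted. Bogdan \cite{Bogdan} has recently shown that laminates do not suffice for two anisotropic phases, and that in three dimensions they miss parts of an arc in the bounds on the complex permittivity. For recent three-dimensional cross-property bounds see \cite{TA}.

We borrow three constructions. Sigmund \cite{Sigmund} attained the Hashin--Shtrikman bulk modulus by joining blocks of the pure phases with blocks of a simple laminate (see also \cite{GS}). We use that arrangement with other materials in place of the simple laminate. We also use the sequential laminates of Tartar \cite{Tartar} and Francfort and Murat \cite{FM}, and the laminates of laminates by which Milton \cite{Milton81} realized rational functions. The new ingredients are the four-variable function of Section 3, the laminate \eqref{V}--\eqref{final}, and the decomposition in Section 5.

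\section{A single function governing conductivity and bulk modulus}

In this section we put the two problems in a common form, introduce the projections, and express both effective moduli through a function $Z$ that depends only on the geometry. The outcome is Theorem 1 at the end of the section.

Identify the plane with the complex numbers $x=x_1+ix_2$. A real $2\times2$ matrix $\BE$ is then a pair of complex numbers $(E_+,E_-)$, acting by $x\mapsto E_+x+E_-\bar x$. Thus $\BI=(1,0)$, $\diag(1,-1)=(0,1)$, and the $90^\circ$ rotation is $\BR_\perp=(i,0)$. The gradient of $U=u_1+iu_2$, meaning its Jacobian matrix, is $(\partial U,\bar\partial U)$ with $\partial=(\partial_1-i\partial_2)/2$. The rows of a field $\BJ$ are divergence-free exactly when
\[ \cof\BJ=\BR_\perp^T\BJ\BR_\perp=(J_+,-J_-) \]
is a gradient.

Given numbers $k_1,\ldots,k_4$, let $\BK$ multiply the real part of a function by $k_1$ in phase 1 and by $k_2$ in phase 2, and its imaginary part by $k_3$ in phase 1 and by $k_4$ in phase 2. Let $m$ equal $m_j$ in phase $j$. Consider
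\begin{equation}
J_+=\BK E_+,\qquad J_-=mE_-,\qquad \BE\ \text{and}\ \cof\BJ\ \text{are gradients}. \label{eqs}
\end{equation}
This contains both of our problems:
\begin{equation}
\begin{array}{lll}
\text{conduction:}&(k_1,k_2,k_3,k_4)=(\sigma_1,\sigma_2,\sigma_1,\sigma_2),&m_j=\sigma_j,\\
\text{elasticity:}&(k_1,k_2,k_3,k_4)=(\kappa_1,\kappa_2,0,0),&m_j=\mu_j.
\end{array} \label{two}
\end{equation}
In the first, the rows of $\BE$ and $\BJ$ are two electric fields and their currents. In the second, $\BE$ is the displacement gradient and $2\BJ$ is the stress. We write $k^*$ for $\sigma^*$ or $\kappa^*$ as appropriate.

For $m_j>0$ and $k_j\geq 0$ put
\begin{equation}
\lambda_j=\frac{k_j+m_1}{k_j+m_2},\qquad j=1,2,3,4, \label{lam}
\end{equation}
and define $\BL$ from the $\lambda_j$ as $\BK$ was defined from the $k_j$. Then
\begin{equation}
m_1-m_2\BL=-\BK(1-\BL). \label{KL}
\end{equation}

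The following way of producing solutions will be used both for the bounds and for the laminates. Suppose that $0<Z<\infty$, and that $\Ba$ and $\Bb$ are gradients with
\begin{equation}
a_-=0\ \text{in phase 2},\qquad b_-=0\ \text{in phase 1},\qquad Z(b_+-\chi)=-\BL(a_+-\chi). \label{ab}
\end{equation}
Define
\begin{equation}
y=\frac{m_1+m_2Z}{1+Z},\qquad \Bg=\frac{\Ba+Z\Bb}{1+Z},\qquad \Bg'=\frac{m_1\Ba+m_2Z\Bb}{1+Z}. \label{y}
\end{equation}
With $d=(1-\BL)(a_+-\chi)/(1+Z)$, equations \eqref{KL} and \eqref{ab} give
\begin{equation}
g_+=\chi+d,\qquad g'_+=y\chi-\BK d,\qquad g'_-=mg_- . \label{g}
\end{equation}
Let $\epsilon_j=1/(k_j+y)$ for $j=1,2$, so that $k_1\epsilon_1-k_2\epsilon_2=-y(\epsilon_1-\epsilon_2)$. By \eqref{g} the fields
\begin{equation}
\BE=\epsilon_2\BI+(\epsilon_1-\epsilon_2)\Bg,\qquad \cof\BJ=k_2\epsilon_2\BI-(\epsilon_1-\epsilon_2)\Bg' \label{EJ}
\end{equation}
solve \eqref{eqs}. If moreover $\av{\Ba}=\av{\Bb}=\diag(p_1,p_2)$, then
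\begin{equation}
\av{\BE}=\diag(\epsilon(p_1),\epsilon(p_2)),\qquad \av{\BJ}=\diag(\tau(p_2),\tau(p_1)), \label{means}
\end{equation}
where
\[ \epsilon(p)=p\epsilon_1+(1-p)\epsilon_2,\qquad \tau(p)=pk_1\epsilon_1+(1-p)k_2\epsilon_2 . \]
In particular $p_1=p_2=f_1$ gives $k^*=\tau(f_1)/\epsilon(f_1)$, which is \eqref{Y}.

There are two limiting cases. Suppose $\Bg$ is a gradient with $g_+=\chi$. If $g_-=0$ in phase 2 we set $Z=0$, $y=m_1$, and if $g_-=0$ in phase 1 we set $Z=\infty$, $y=m_2$. In either case \eqref{g} holds with $d=0$ and $\Bg'=y\Bg$, and \eqref{means} follows when $\av{\Bg}=\diag(p_1,p_2)$.

Now call a geometry {\em symmetric} if $\chi$ is periodic on a hexagonal lattice containing a nonzero real number, and is unchanged by $x\mapsto\varrho x$ and $x\mapsto\bar x$, where $\varrho=e^{i\pi/3}$. Its effective tensors are isotropic. Let $\CH$ consist of the square integrable, periodic, complex-valued functions with
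\[ \av{F}=0,\qquad F(\varrho x)=F(x),\qquad F(\bar x)=\overline{F(x)}. \]
We regard $\CH$ as a real Hilbert space with $(F,G)=\Real\av{\bar FG}/(f_1f_2)$. The function $h=\chi-f_1$ is a unit vector, and spans a subspace $\CU$.

The imaginary part of any $F\in\CH$ is odd under the reflection, and so has zero mean in each phase. Hence
\begin{equation}
\CH=\CU\oplus\CP_1\oplus\CP_2\oplus\CP_3\oplus\CP_4 . \label{split1}
\end{equation}
Here $\CP_1$ and $\CP_2$ are the real functions in $\CH$ vanishing outside phase 1 and outside phase 2, respectively, and $\CP_3$ and $\CP_4$ are the corresponding imaginary ones. If $\BP_j$ projects onto $\CP_j$, then $\BL=\sum_j\lambda_j\BP_j$ and $\BK=\sum_jk_j\BP_j$ on $\CU^\perp$.

Each $F\in\CH$ equals $\partial U$ for some periodic $U$, and we put $\BS F=\bar\partial U$. This is the Beurling transform, whose Fourier multiplier has modulus one. It maps $\CH$ isometrically onto the periodic square integrable functions $G$ with $G(\varrho x)=\varrho^2G(x)$ and $G(\bar x)=\overline{G(x)}$. These automatically have zero mean, and multiplication by $\chi$ preserves them. Therefore $\BGG_1=\BS^{-1}\chi\BS$ and $\BGG_2=1-\BGG_1$ are orthogonal projections, and give a second splitting
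\begin{equation}
\CH=\CE\oplus\CJ,\qquad \CE=\{F:\BS F=0\text{ in phase 2}\},\qquad \CJ=\{F:\BS F=0\text{ in phase 1}\}. \label{split2}
\end{equation}
Neither splitting involves the moduli.

If $h\in\CE$ put $Z\equiv0$, and if $h\in\CJ$ put $Z\equiv\infty$. These are the limiting cases above, with $\Bg=(\chi,\BS h)$. Otherwise define, for positive $\lambda=(\lambda_1,\ldots,\lambda_4)$,
\begin{equation}
Z(\lambda)=\min\Big\{\sum_{j=1}^4\lambda_j\|\BP_ja\|^2\ :\ a\in\CE,\ (h,a)=1\Big\}. \label{Z}
\end{equation}
This is positive, finite, homogeneous of degree one, and non-decreasing in each $\lambda_j$. The minimizer $a$ is characterized by $\BL(a-h)$ being orthogonal to $\CE\cap\CU^\perp$. So
\[ b=h-\BL(a-h)/Z \]
is orthogonal to $\CE\cap\CU^\perp$. It is also orthogonal to $a$, and hence $b\in\CJ$. The gradients $\Ba=(f_1+a,\BS a)$ and $\Bb=(f_1+b,\BS b)$ then satisfy \eqref{ab} and have average $f_1\BI$. Thus $k^*$ is given by \eqref{Y}, with $y$ as in \eqref{y}.

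The parameter $y$ has a minimum principle of its own. By \eqref{g}, the function $F=(a+Zb)/(1+Z)=h+d$ satisfies $(m_1\BGG_1+m_2\BGG_2)F=yh-\BK d$, with $d\in\CU^\perp$. This is the Euler equation of the convex problem
\begin{equation}
y=\min_{F\in h+\CU^\perp}\Big\{m_1\|\BGG_1F\|^2+m_2\|\BGG_2F\|^2+\sum_{j=1}^4k_j\|\BP_jF\|^2\Big\}, \label{ymin}
\end{equation}
and taking its inner product with $F$ shows that the minimum is $y$. In the two limiting cases the same holds with $F=h$.

Finally, let $\CD$ be the set of complex $\lambda$ whose four entries lie in some open half-plane having the origin on its boundary. For $\lambda\in\CD$ we solve the Euler equation of \eqref{Z} in the complexification of $\CH$. After multiplication by a suitable constant $\BL$ is coercive on $\CU^\perp$, so by the Lax--Milgram lemma there is a unique solution $a$, analytic in $\lambda$. The number $(a_0-h,\BL(a-h))$ is the same for every $a_0$ satisfying the constraints in \eqref{Z}. Taking $a_0$ fixed shows that it continues $Z$ analytically. Taking $a_0=a$ shows that it equals $\sum_j\lambda_j\|\BP_ja\|^2$.

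We have proved:

\begin{thm}{1}
To each symmetric geometry there belongs a function $Z(\lambda)$ such that, in both problems \eqref{two}, $k^*$ is given by \eqref{Y} with $y=(m_1+m_2Z)/(1+Z)$ and with $\lambda$ as in \eqref{lam}. For fixed $m_1,m_2>0$ this $y$ is non-decreasing in each $k_j\ge0$. Either $Z\equiv0$, or $Z\equiv\infty$, or $Z$ is analytic and homogeneous of degree one on $\CD$. In the last case $Z$ is non-decreasing in each variable when all are positive, and $Z(\lambda)$ is a nonzero element of the convex cone generated by $\lambda_1,\ldots,\lambda_4$.
\end{thm}

\section{Laminates for which the function $Z$ is linear}

The extreme functions allowed by Theorem 1 are linear ones, and we now realize all of these. We first reduce the task to finding certain anisotropic materials, next show how such materials combine, and then construct the essential one. The result is Theorem 2.

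Suppose two materials carry uniform fields $\BE',\BJ'$ and $\BE'',\BJ''$, and let $n$ be a complex number of modulus one. These fields solve \eqref{eqs} in a laminate with normal $n$ provided that both $\BA=\BE'-\BE''$ and $\BA=\cof(\BJ'-\BJ'')$ annihilate the tangent $in$, that is,
\begin{equation}
A_-=n^2A_+ . \label{jump}
\end{equation}
The effective tensor of the laminate then maps the average of $\BE$ to the average of $\BJ$, and by induction the same is true of hierarchical laminates. The fields \eqref{EJ} are affine in $\Ba$ and $\Bb$. So \eqref{means} holds in a hierarchical laminate if $\Ba$ and $\Bb$ satisfy \eqref{ab} in each layer of a pure phase, and the jumps of their partial averages satisfy \eqref{jump} at each lamination.

Call a composite with $f_1=1/2$ a {\em connector with parameter} $Z\in[0,\infty]$, for a given problem and given moduli, if its effective tensor maps
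\begin{equation}
\diag(\epsilon_1,\epsilon_2)\quad\text{to}\quad\diag(k_2\epsilon_2,k_1\epsilon_1). \label{conn}
\end{equation}
Here $\epsilon_j=1/(k_j+y)$ and $y$ is given by \eqref{y}. This is \eqref{means} with $(p_1,p_2)=(1,0)$. We say that the connector {\em realizes} a function $Z(\lambda)$ if it has parameter $Z(\lambda)$ in both problems \eqref{two}, for all positive moduli. For example, the simple laminate with equal fractions and normal along $x_1$ realizes $Z\equiv0$, with $\Bg=(\chi,\chi)$. The one with normal along $x_2$ realizes $Z\equiv\infty$, with $\Bg=(\chi,1-\chi)$.

A connector yields an isotropic composite of any volume fraction $f_1$, by Sigmund's arrangement. Label each material by the pair $(p_1,p_2)$ for which it carries the fields \eqref{means}. Phase 1 has label $(1,1)$, phase 2 has $(0,0)$, the connector has $(1,0)$, and its $90^\circ$ rotation has $(0,1)$. By \eqref{jump}, materials with the same $p_2$ may be layered normal to $x_1$, and materials with the same $p_1$ may be layered normal to $x_2$. In each case the labels are averaged. Using the proportions $f_1$ and $f_2$ every time, combine
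\[ (1,0),(0,0)\to(f_1,0),\qquad (1,1),(0,1)\to(f_1,1),\qquad (f_1,1),(f_1,0)\to(f_1,f_1). \]
The result contains phase 1 in the fraction $f_1^2+f_1f_2=f_1$, and maps $\BI$ to $k^*\BI$ with $k^*$ given by \eqref{Y}. The symmetrization in the appendix makes it isotropic without changing $f_1$, $\sigma^*$ or $\kappa^*$.

Connectors can also be layered with one another. From \eqref{lam} and \eqref{y},
\begin{equation}
\frac{\epsilon_2}{\epsilon_1}=\frac{k_1+m_2}{k_2+m_2}\,M,\qquad\text{where}\quad M=\frac{\lambda_1+Z}{\lambda_2+Z}. \label{ratio}
\end{equation}
Writing $\rho=\epsilon_2/\epsilon_1$, condition \eqref{conn} says that $\diag(1,\rho)$ is mapped to $\diag(k_2\rho,k_1)$. Fields of this form with different $\rho$ are compatible across layers normal to $x_2$. So layering two connectors normal to $x_2$ gives a connector, and averages $M$. Dividing the fields by $\rho$ shows likewise that layering normal to $x_1$ averages $1/M$. In terms of $Z$, with proportions $\theta$ and $1-\theta$, the two rules are
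\begin{equation}
\frac1{Z+\lambda_j}=\frac{\theta}{Z'+\lambda_j}+\frac{1-\theta}{Z''+\lambda_j}
\qquad\text{for layers normal to }x_j,\quad j=1,2. \label{mix}
\end{equation}
Taking $Z''\equiv\infty$ gives
\begin{equation}
Z=Z'/\theta+(1/\theta-1)\lambda_j,\qquad j=1,2. \label{add}
\end{equation}

These rules never introduce $\lambda_3$ or $\lambda_4$. What we still need is a connector realizing
\begin{equation}
Z=\alpha\lambda_3+\beta\lambda_4,\qquad \alpha,\beta\ge0,\quad\alpha+\beta>0. \label{target}
\end{equation}
To see what to look for, take $\alpha,\beta>0$ and suppose that $h$, $i\omega_1\in\CP_3$ and $i\omega_2\in\CP_4$ span an invariant subspace, with $\|\omega_1\|^2=\alpha$ and $\|\omega_2\|^2=\beta$. Then \eqref{Z} gives \eqref{target} if, in the normalized basis, $\BGG_1$ is the $3\times3$ projection onto $(1,\sqrt\alpha,\sqrt\beta)$. This means that $h+i\omega_1+i\omega_2$ lies in $\CE$, while $h-i\omega_1/\alpha$ and $h-i\omega_2/\beta$ lie in $\CJ$.

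Applying $\BS$ turns these statements into pointwise conditions. Accordingly, we seek three gradients
\[ \BG_0=(\chi,Q_0),\qquad \BG_1=(i\omega_1,Q_1),\qquad \BG_2=(i\omega_2,Q_2), \]
with $\omega_1,\omega_2$ real, such that the {\em state} $[\chi,\omega_1,\omega_2;Q_0,Q_1,Q_2]$ satisfies
\begin{equation}
\begin{array}{llll}
\text{in phase 1:}&\chi=1,&\omega_2=0,&Q_1=\alpha Q_0,\quad Q_2=\beta Q_0,\\
\text{in phase 2:}&\chi=0,&\omega_1=0,&Q_0+Q_1+Q_2=0.
\end{array} \label{states}
\end{equation}
For any $\alpha,\beta$ in \eqref{target}, and any positive $\lambda$, the fields
\[ \Ba=\BG_0+\BG_1+\BG_2,\qquad \Bb=\BG_0-(\lambda_3\BG_1+\lambda_4\BG_2)/Z \]
then satisfy \eqref{ab}. By \eqref{jump}, two states can be layered if their difference has the form
\begin{equation}
[s_0,s_1,s_2;\ es_0,\ ies_1,\ ies_2],\qquad s_0,s_1,s_2\ \text{real},\quad |e|=1, \label{wave}
\end{equation}
the normal being given by $n^2=e$. We will have a connector if the average state is $[\frac12,0,0;\frac12,0,0]$, since then $\av{\Ba}=\av{\Bb}=\diag(1,0)$.

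Let $\xi$ be either square root of $\alpha(1+\beta)$, and put
\[ \eta=1+\beta+i\xi,\qquad\text{so that}\quad|\eta|^2=(1+\beta)(1+\alpha+\beta). \]
We begin with a core of phase 1 in the state
\begin{equation}
\BV=\Big[1,\ \xi,\ 0;\ \frac{1+\beta}{\eta},\ \frac{\alpha(1+\beta)}{\eta},\ \frac{\beta(1+\beta)}{\eta}\Big]. \label{V}
\end{equation}
Let $s_-\le0\le s_+$ be the roots of $s^2+2\xi s=\beta(2+\beta)$. They satisfy $1+(\xi+s_\pm)^2=|\eta|^2$. Hence
\begin{equation}
e_\pm=\frac{1-i\xi-is_\pm}{\eta},\qquad
\BD_\pm=[1,\ \xi,\ s_\pm;\ e_\pm,\ i\xi e_\pm,\ is_\pm e_\pm]
\end{equation}
have $|e_\pm|=1$, and $\BD_\pm$ is of the form \eqref{wave}. The last three entries of $\BV$ add up to $|\eta|^2/\eta$, and so do those of $\BD_\pm$. Therefore $\BV-\BD_\pm$ is an admissible state of phase 2.

Choose weights $\theta_\pm\ge0$ with $\theta_++\theta_-=1$ and $\theta_+s_++\theta_-s_-=0$. The quadratic equation then gives $\theta_+s_+^2+\theta_-s_-^2=\beta(2+\beta)$, and so
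\begin{equation}
\BD=\theta_+\BD_++\theta_-\BD_-=\Big[1,\ \xi,\ 0;\ \frac{1-i\xi}{\eta},\ \frac{i\xi(1-i\xi)}{\eta},\ \frac{\beta(2+\beta)}{\eta}\Big].
\end{equation}

Put $\phi=(1+\beta)/(2+\beta)$ and $\phi_+=\phi\theta_+$. Layer the core with a fraction $\phi_+$ of phase 2 in the state $\BV-\BD_+$. The average state is $\BV'=\BV-\phi_+\BD_+$. Since the conditions \eqref{states} are affine,
\[ \BV'-(1-\phi_+)\BD_-=\phi_+(\BV-\BD_+)+(1-\phi_+)(\BV-\BD_-) \]
is also an admissible state of phase 2, and it differs from $\BV'$ by a multiple of $\BD_-$. Layer it with the first laminate, giving it the fraction $\phi\theta_-/(1-\phi_+)<1$. This second-rank laminate has the average state
\begin{equation}
\BV-\phi\BD=[\,1-\phi,\ (1-\phi)\xi,\ 0;\ \phi,\ -i(1-\phi)\xi,\ 0\,]. \label{Sigma}
\end{equation}
To check the fourth and fifth entries, use $\phi=(1+\beta)(1-\phi)$ and $\alpha(1+\beta)=\xi^2$, which give
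\[ 1+\beta-\phi(1-i\xi)=\phi\eta,\qquad \xi^2-i\phi\xi(1-i\xi)=-i(1-\phi)\xi\eta . \]

The two signs of $\xi$ give two such laminates. Each of the states \eqref{Sigma} differs from the phase 1 state $[1,0,0;0,0,0]$ by a vector of the form \eqref{wave} with $e=-1$. So all three materials can be stacked normal to $x_2$. Since $\phi\ge1/2$, we may give each laminate the fraction $1/(4\phi)$ and fill the rest with phase 1. The average state is
\begin{equation}
[\tfrac12,\ 0,\ 0;\ \tfrac12,\ 0,\ 0], \label{final}
\end{equation}
as required.

Thus \eqref{target} is realized, and so is $Z\equiv0$. This family is closed under multiplication by positive constants. Applying \eqref{add}, first with $j=1$ and then with $j=2$, we arrive at:

\begin{thm}{2}
For any $c_1,\ldots,c_4\ge0$ the function $Z=c_1\lambda_1+c_2\lambda_2+c_3\lambda_3+c_4\lambda_4$ is realized by a connector that is a laminate of finite rank, as is $Z\equiv\infty$. The functions realized by connectors are closed under the operations \eqref{mix}. For each such function, and each $f_1\in(0,1)$, there is an isotropic composite with volume fraction $f_1$ whose conductivity and bulk modulus are given, for all positive moduli, by \eqref{Y}, \eqref{lam} and \eqref{y}.
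\end{thm}

\section{The range of the bulk modulus when the whole conductivity function is known}

Here we derive \eqref{M} and the bounds $\kappa^-\le\kappa^*\le\kappa^+$, and then attain every value in between. Most of the work concerns the lower bound. The result is Theorem 3.

In the two problems \eqref{two} the arguments of $Z$ are respectively
\begin{equation}
(v_1,v_2,v_1,v_2)\quad\text{and}\quad(w_1,w_2,w_0,w_0), \label{args}
\end{equation}
where, for $j=1,2$,
\[ v_j=\frac{\sigma_j+\sigma_1}{\sigma_j+\sigma_2},\qquad
w_j=\frac{\kappa_j+\mu_1}{\kappa_j+\mu_2},\qquad w_0=\frac{\mu_1}{\mu_2}. \]
For a symmetric geometry put $z(t)=Z(t,1,t,1)$ and
\[ M(t)=\frac{t+z(t)}{1+z(t)}, \]
with $M\equiv1$ if $Z\equiv\infty$. As $v_1/v_2=4\sigma_1\sigma_2/(\sigma_1+\sigma_2)^2$, equations \eqref{Y} and \eqref{ratio} give the first relation in \eqref{M}.

Let $\Imag t>0$. Apart from the trivial cases $M\equiv t$ and $M\equiv1$, Theorem 1 gives $0\le\arg z\le\arg t$. So $\arg(t+z)$ lies in $[\arg z,\arg t]$ and $\arg(1+z)$ lies in $[0,\arg z]$, whence $\Imag M\ge0$. We now use a classical theorem (\cite{KA}; Chapter 6 of \cite{SSV}). If $M$ is analytic off $(-\infty,0]$, is positive on $(0,\infty)$, has $\Imag M\ge0$ in the upper half-plane, and has $M(1)=1$, then it is given by the integral in \eqref{M} for a unique probability measure $\nu$ on $[0,1]$. By analyticity $\nu$ is determined by the conductivity function. Also
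\begin{equation}
\frac1{1+z(t)}=\int_0^1\frac{q\,d\nu(q)}{q+(1-q)t},\qquad\text{and so}\qquad z(1)=\frac{1-\zeta}{\zeta}. \label{zeta}
\end{equation}
Expanding $y_\sigma$ about $\sigma_1=\sigma_2$ shows that this $\zeta$ is the three-point parameter of Section 2.

The bounds come from the monotonicity of $y$ in Theorem 1. Keep $m_j=\mu_j$, and compare the elasticity problem with two others:
\[ (0,0,0,0)\le(\kappa_1,\kappa_2,0,0)\le(\kappa_1,\kappa_2,\kappa_1,\kappa_2). \]
For the first set of $k_j$ we have $Z=w_0z(1)$, which gives the $y^-$ of \eqref{km}. For the last we have $Z=w_2z(w_1/w_2)$, which gives a value we call $y^+$. Hence
\begin{equation}
y^-\le y_\kappa\le y^+ . \label{ybounds}
\end{equation}
By \eqref{Y} and \eqref{ratio}, $y^\pm$ correspond to $\kappa^\pm$.

By the appendix, the volume fraction and the functions $\sigma^*$ and $\kappa^*$ of any isotropic composite are limits of those of symmetric geometries. Along a subsequence the measures converge weakly. By \eqref{zeta}, $M(t)$, $\zeta$ and $y^\pm$ are weakly continuous functions of $\nu$. So \eqref{M} and $\kappa^-\le\kappa^*\le\kappa^+$ hold for all isotropic composites.

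We turn to attainment, and suppose first that $\nu$ consists of finitely many atoms. The two simple laminates have $M=\lambda_1/\lambda_2$ and $M=1$ in \eqref{ratio}. Layering them normal to $x_1$ in proportions $q$ and $1-q$ gives $t/[q+(1-q)t]$, with $t=\lambda_1/\lambda_2$. Layering the results normal to $x_2$, with the weights $\nu$, gives $M(\lambda_1/\lambda_2)$. This connector realizes $Z=\lambda_2z(\lambda_1/\lambda_2)$. It therefore has the prescribed conductivity function and $y_\kappa=y^+$.

If $\zeta$ is $0$ or $1$, then $\nu$ is a single atom at $\zeta$ and $y^-=y^+$. So let $0<\zeta<1$. Let $\CM_\zeta$ be the set of functions $M(t)$ for which there is a connector having, for all positive moduli, the value $M(v_1/v_2)$ in \eqref{ratio} for conduction, and $y=y^-$ for elasticity. We must show that $\CM_\zeta$ contains the function $M$ of our measure $\nu$.

By \eqref{mix}, layering two connectors with the same elastic parameter leaves that parameter unchanged. Hence
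\begin{equation}
\CM_\zeta\ \text{is closed under weighted arithmetic means and weighted harmonic means}. \label{closed}
\end{equation}

Next we identify two families in $\CM_\zeta$. Write $H_p(t)=1/(pt+1-p)$. The connector \eqref{target} with $\alpha+\beta=(1-\zeta)/\zeta$ has elastic parameter $w_0(1-\zeta)/\zeta$, that is, $y=y^-$. For conduction it has
\begin{equation}
M(t)=\frac{(1+\alpha)t+\beta}{\alpha t+1+\beta}. \label{Mab}
\end{equation}
Putting $p=\zeta(1+\alpha)$, we find that $M\in\CM_\zeta$ whenever
\begin{equation}
\frac1M=\Big(1-\frac\zeta p\Big)H_0+\frac\zeta pH_p,\qquad \zeta\le p\le1 . \label{fam1}
\end{equation}

For the second family, interchange the two phases in a connector and rotate it by $90^\circ$. By \eqref{conn} the result is again a connector, whose $y$ is the old one evaluated with the moduli of the phases interchanged. This replaces $\zeta$ by $1-\zeta$ in $y^-$. Also by \eqref{conn} and \eqref{ratio}, the conductivity tensor of a connector is
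\[ \tfrac12(\sigma_1+\sigma_2)\diag\big(M(t),\,t/M(t)\big),\qquad t=v_1/v_2 . \]
This is unaffected by the interchange, while the rotation replaces $M$ by $t/M$. Thus $t/M\in\CM_\zeta$ whenever $M\in\CM_{1-\zeta}$. Apply this to \eqref{Mab} with $\alpha+\beta=\zeta/(1-\zeta)$, and put $p=(1-\zeta)\alpha$. We find that $M\in\CM_\zeta$ whenever
\begin{equation}
\frac1M=\frac{1-\zeta}{1-p}H_p+\frac{\zeta-p}{1-p}H_1,\qquad 0\le p\le\zeta . \label{fam2}
\end{equation}

The rest follows from an elementary fact, used twice. A finitely supported probability measure with mean $\zeta$ is a convex combination of probability measures that have mean $\zeta$ and at most two atoms. (Repeatedly remove from a pair of atoms on opposite sides of $\zeta$ as much mass as possible, in the ratio that has mean $\zeta$.)

By this fact and the arithmetic means in \eqref{closed}, we may assume that $\nu$ has two atoms $q_1<\zeta<q_2$, or one atom $q_1=q_2=\zeta$. Then $r=q_1+q_2-\zeta$ lies in $[q_1,q_2]$ and in $(0,1)$, and partial fractions give
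\begin{align}
\frac1{M(t)}&=\frac{[q_1+(1-q_1)t][q_2+(1-q_2)t]}{t[r+(1-r)t]}\nonumber\\
&=\frac{(1-q_1)(1-q_2)}{1-r}H_0+\frac{(r-q_1)(q_2-r)}{r(1-r)}H_{1-r}+\frac{q_1q_2}{r}H_1 .
\end{align}
The three coefficients are non-negative. Since $M(1)=1$, $M'(1)=\zeta$, $H_p(1)=1$ and $H_p'(1)=-p$, they form a probability measure on $\{0,1-r,1\}$ with mean $\zeta$.

Decompose this measure in turn. Any two of its three points include $0$ or $1$, so each piece is one of the measures in \eqref{fam1} or \eqref{fam2}. (A single atom at $\zeta$ is \eqref{fam1} with $p=\zeta$.) Hence $M$ is a weighted harmonic mean of members of the two families, and $M\in\CM_\zeta$ by \eqref{closed}.

We now have two connectors with the same conductivity function, one with $y_\kappa=y^-$ and one with $y_\kappa=y^+$. Layer them normal to $x_2$. By \eqref{mix} the conductivity function is unchanged, and $y_\kappa$ passes continuously from $y^-$ to $y^+$ as the proportions vary. The assembly of Section 4 converts each of these connectors into an isotropic composite with volume fraction $f_1$.

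Lastly, a general $\nu$ is the weak limit of finitely supported measures $\nu_n$ with the same mean: divide $[0,1]$ into short intervals and move the mass of each to its centroid. Then $y^-$ is unchanged and $y_n^+\to y^+$. Given $y\in[y^-,y^+]$, choose composites with measure $\nu_n$ and with $y_\kappa\to y$. By the appendix a subsequence converges to an isotropic composite, and this has measure $\nu$ and $y_\kappa=y$. For $y=y^\pm$ the sequence can be chosen without reference to the moduli.

This establishes our main result:

\begin{thm}{3}
Let $0<f_1<1$. The conductivity function of every isotropic composite with volume fraction $f_1$ has the form \eqref{M} for a unique probability measure $\nu$ on $[0,1]$. For any such measure, and any positive $\kappa_1,\kappa_2,\mu_1,\mu_2$, the set of bulk moduli of the isotropic composites with this volume fraction and conductivity function is exactly the interval $[\kappa^-,\kappa^+]$ given by \eqref{km} and \eqref{kp}. Each endpoint is attained by a composite that does not depend on the moduli. In particular, Silnutzer's lower bound is optimal for every $f_1$ and $\zeta$, and remains optimal when the whole conductivity function is prescribed.
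\end{thm}

As an example, take $f_1=1/2$ and the checkerboard law $\sigma^*=\sqrt{\sigma_1\sigma_2}$, for which $M(t)=\sqrt t$ and $\zeta=1/2$. If $\kappa_1=\mu_1=9$ and $\kappa_2=\mu_2=1$, the possible bulk moduli fill $[45/17,\,3]$. Without the electrical information they fill the Hashin--Shtrikman interval $[7/3,\,27/7]$.

The theorem also covers incomplete data. Each measurement of $\sigma^*$, at a real or complex contrast, is a linear constraint on $\nu$. Over the resulting compact convex set of measures, the exact range of $\kappa^*$ runs from the least $\kappa^-$ to the greatest $\kappa^+$. Finding these only requires the extreme values of the two linear functionals $\zeta$ and $M(w_1/w_2)$, which is a classical moment problem.

\section{Optimality of the cross-property bounds and of the viscoelastic bounds}

We now apply Theorem 2 to the two families of bounds recalled in Section 2. The inequalities themselves are those of \cite{GT93,GT95} and \cite{GM93}, and Theorem 1 gives short proofs of them. What is new is that nothing inside them can be excluded.

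First take positive moduli, and let $Z_\sigma$ and $Z_\kappa$ be the values of $Z$ at the two points \eqref{args}. Let $\rho_-$ and $\rho_+$ be the least and greatest of the four ratios
\begin{equation}
w_1/v_1,\qquad w_2/v_2,\qquad w_0/v_1,\qquad w_0/v_2 . \label{ratios}
\end{equation}
Each entry of the second point in \eqref{args} lies between $\rho_-$ and $\rho_+$ times the same entry of the first. Homogeneity and monotonicity therefore give
\begin{equation}
\rho_-Z_\sigma\le Z_\kappa\le\rho_+Z_\sigma,\qquad Z_\sigma,Z_\kappa\in[0,\infty]. \label{GT}
\end{equation}
This is a closed condition, so it passes from symmetric geometries to all isotropic composites.

Conversely, the finite solutions of \eqref{GT} form the convex cone generated by $(v_1,w_1)$, $(v_2,w_2)$, $(v_1,w_0)$ and $(v_2,w_0)$. Every point of this cone comes from a linear function in Theorem 2. The one remaining solution comes from $Z\equiv\infty$.

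To identify the region, note that \eqref{y} sends $Z=0$, $\infty$ and $-\lambda_j$ to $y=m_1$, $m_2$ and $-k_j$. So the four generating rays are the segments of hyperbolas associated with the points \eqref{four}. The two that were in question are attained by $Z=c\lambda_3$ and $Z=c\lambda_4$. Thus:

\begin{thm}{4}
For any positive moduli and any $f_1\in(0,1)$, the set of pairs $(\sigma^*,\kappa^*)$ of isotropic composites is exactly the set given by \eqref{Y} with
\[ y_\sigma=\frac{\sigma_1+\sigma_2Z_\sigma}{1+Z_\sigma},\qquad y_\kappa=\frac{\mu_1+\mu_2Z_\kappa}{1+Z_\kappa}, \]
where $Z_\sigma$ and $Z_\kappa$ satisfy \eqref{GT}. That is, every point of the Gibiansky--Torquato lens is attained.
\end{thm}

Next let $\kappa_j$ and $\mu_j$ be complex with positive real parts. If $\mu_1=\mu_2$ then $w_0=w_1=w_2=1$. Otherwise choose a closed disk $B$ in the open right half-plane with $\mu_1$ and $\mu_2$ on its boundary. (Map the half-plane conformally onto the unit disk so that $\mu_1,\mu_2$ go to opposite points, and pull back the centered disk through them.)

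The map $y\mapsto Z=(\mu_1-y)/(y-\mu_2)$ sends $B$ onto a closed half-plane bounded by a line through $0$, together with $\infty$. The points $0,-\kappa_1,-\kappa_2,\infty$ lie outside $B$, and their images are $-w_0,-w_1,-w_2,-1$. Hence $w_0,w_1,w_2$ and $1$ lie in the interior of that half-plane. It follows that $(w_1,w_2,w_0,w_0)\in\CD$. It also follows that every $Z$ in the cone generated by $w_0,w_1,w_2$ has $1+Z\ne0$, and gives a value of $y$ in $B$. So no denominator in \eqref{Y} or \eqref{y} vanishes.

The formulas for $\kappa^*$ in Theorems 1 and 2 are therefore analytic in the moduli. As they hold for positive moduli, they hold for all moduli with positive real parts. By Theorem 1, $Z$ lies in the cone or is $\infty$, and this closed condition passes to limits. By Theorem 2 every such value occurs. The rays through $w_1$, $w_2$ and $w_0$ are the three arcs of Section 2, and we obtain:

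\begin{thm}{5}
Let $\kappa_1,\kappa_2,\mu_1,\mu_2$ have positive real parts, and let $0<f_1<1$. The set of complex bulk moduli of isotropic composites is exactly the set given by \eqref{Y} with
\[ y_\kappa=\frac{\mu_1+\mu_2Z}{1+Z},\qquad
Z=c_0\frac{\mu_1}{\mu_2}+c_1\frac{\kappa_1+\mu_1}{\kappa_1+\mu_2}+c_2\frac{\kappa_2+\mu_1}{\kappa_2+\mu_2},\qquad c_0,c_1,c_2\ge0, \]
or with $y_\kappa=\mu_2$. That is, every point of the two-dimensional Gibiansky--Milton lens is attained.
\end{thm}

Theorem 4 has a purely elastic reading for a material reinforced by parallel fibers, with isotropic cross-section. Its axial shear modulus is $\sigma^*(\mu_1,\mu_2)$. When the plane-strain bulk moduli of the phases differ, Hill's relations \cite{Hill} express its axial Young's modulus and Poisson's ratio through $f_1$ and $\kappa^*$. So the joint range of four of its five elastic constants is now known.

Several questions remain. Can Theorems 3 and 5 be combined, to give the exact set of complex bulk moduli when the whole conductivity function is prescribed? Which parts of the three-dimensional bounds of \cite{GM93,GT96} are optimal? Our method gives no answer to the second question, since it relies on the planar equivalence of divergence-free fields and rotated gradients.

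\appendix
\section{Appendix: Limits of geometries and the reduction to symmetric ones}

We collect here the standard facts about limits that were used above.

Suppose the moduli have real parts at least $c>0$ and absolute values at most $C$. By the Lax--Milgram lemma, with Korn's inequality in the elastic case, the effective tensors of a periodic geometry are analytic in the moduli. They are bounded in terms of $c$ and $C$ alone. By the theorems of Montel and Vitali, every sequence of geometries has a subsequence whose effective tensors converge locally uniformly, for all moduli with positive real parts. Convergence on a countable dense set of positive moduli is enough to ensure this. A diagonal argument then shows that any sequence of composites has a subsequence converging to a composite.

We also use the following form of reiterated homogenization, for conduction and for elasticity with positive moduli. It is a consequence of the locality of $H$-convergence and the convergence of energies (Chapter 1 of \cite{Allaire}; see also \cite{ZKO}). Divide a periodic cell into finitely many polygons, and fill each with a periodic geometry scaled by $\delta$. As $\delta\to0$, the effective tensors converge to those of the medium in which each polygon holds the effective tensors of its filling. The latter depend continuously on the tensors in the polygons. So any periodic polygonal arrangement of composites, and in particular any hierarchical laminate of them, is a composite.

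Now suppose a composite has $\Bs^*=\sigma^*\BI$ and $\BC^*\BI=2\kappa^*\BI$ for all positive moduli. Take a triangle with angles $30^\circ$, $60^\circ$ and $90^\circ$, with the $30^\circ$ vertex at the origin and one side along the $x_1$-axis. Fill it with one of the periodic geometries approximating the composite, scaled by $\delta$, and extend it to the plane by repeated reflection in the sides. The result is a symmetric geometry.

Let $\delta\to0$ and then improve the approximation. In the limit each triangle holds a rotated or reflected copy of the original composite. Every copy maps $\BI$ to $k^*\BI$, so the uniform fields $\BE=\BI$ and $\BJ=k^*\BI$ solve the equations. The limit is therefore an isotropic composite with the same $f_1$, $\sigma^*$ and $\kappa^*$ as the original, and it is a limit of symmetric geometries.

This supplies the last step of the assembly in Section 4. It also shows that bounds proved for symmetric geometries hold for all isotropic composites, and indeed for all composites with square symmetry.

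\end{document}
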